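\documentclass[aps,prd,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bt}{\bar\theta}
\allowdisplaybreaks

\begin{document}

\title{The sign of the interaction energy of Born-Infeld monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SU(2) Georgi-Glashow model with an ordinary trace Born-Infeld
term and vanishing Higgs self-coupling. To leading order in the Born-Infeld
expansion, the interaction energy of monopoles is determined by the integral
of $|B|^4$ over the undeformed self-dual solution. We prove that for every
self-dual monopole of charge $n\geq2$ this integral is strictly less than $n$
times its value for $n=1$. The bound is sharp. The interaction energy is
therefore positive on the entire moduli space, for all charges, and no bound
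multimonopoles exist at this order. This had been observed numerically for
axially symmetric solutions with $n\leq7$. The proof is analytic and rests on
a pointwise matrix inequality obeyed by all self-dual monopoles.
\end{abstract}

\maketitle

\section{Introduction}

The non-linear electrodynamics of Born and Infeld \cite{bi} and its
non-abelian versions appear in the low energy description of open strings. In
the non-abelian case one has to choose a trace prescription, the usual choices
being the {\it ordinary} trace and the {\it symmetrized} trace \cite{tse}. For
both, the 't~Hooft-Polyakov monopole \cite{thooft} was found numerically to
survive the Born-Infeld (BI) deformation when the BI coupling $\beta$ is large
enough \cite{gpss,dg}.

Without the BI term and without Higgs potential, monopoles obey the self-dual
(BPS) equations \cite{bps}. The solutions of charge $n$ form a
$4n$-dimensional moduli space on which the mass is constant \cite{jt,ah}, so
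any small deformation decides whether they bind. Numerical work shows that a
Higgs potential leads to repulsion \cite{kkt}, while gravity can produce bound
states \cite{hkk}. For recent work on attraction and repulsion in flat space
see \cite{nrt}. Self-duality can be preserved by including the Higgs field in
the BI term in a suitable way \cite{ns}. We are concerned with the model of
\cite{gpss,dg}, in which only the gauge field action is changed.

For this model the question was raised by Brihaye and Hartmann \cite{bh}. They
evaluated the $\beta^{-2}$ correction to the mass numerically on the axially
symmetric BPS monopoles with $n\leq7$. Their values point to repulsion, in
contrast to the attraction found for BI vortices \cite{bm}. Up to Euclidean
motions, however, this tests one solution for each $n$. It leaves open whether
monopoles of another shape or of higher charge, such as polyhedral monopoles
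or magnetic bags \cite{taubes}, are bound. We know of no later result that
settles this, and of no proof even for $n=2$.

In this paper we answer the question for the ordinary trace, for every charge
and every point of the moduli space. In Section II we state the result and
derive a pointwise inequality for BPS monopoles. It is in the spirit of the
gradient bounds for vortices \cite{jt}, for scalar fields \cite{modica} and
for Green's functions \cite{colding}, and we prove it by a matrix maximum
principle of the kind used by Hamilton \cite{hamilton}. In Section III we
combine it with a Bochner identity to obtain the bound on the mass. Section IV
contains our conclusions, and the Appendix some elementary estimates. No
numerical data enter the proofs.

\section{The Georgi-Glashow model}

We set the gauge coupling and the Higgs expectation value to one and write
adjoint fields as vectors, so that $D_i=\partial_i+A_i\times$ and
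$[D_i,D_j]=\epsilon_{ijk}B_k\times$. The mass of a static, purely magnetic
configuration, in units of $4\pi$, is
\begin{equation}
M_{bi}=\frac1{4\pi}\int d^3x\left[\beta^2\Big(\sqrt{1+|B|^2/\beta^2}-1\Big)
+\frac12|D\Phi|^2\right].
\end{equation}
Its expansion for large $\beta$ begins with $M_0-\Delta_{bi}/\beta^2$, where
$M_0$ is the undeformed mass and
\begin{equation}
\Delta_{bi}=\frac1{32\pi}\int d^3x\,|B|^4 .
\end{equation}

A BPS monopole of charge $n\geq1$ is a smooth solution of $B_i=-D_i\Phi$ with
$h=|\Phi|\to1$ at infinity and $M_0=n$. The opposite sign is obtained by
$\Phi\to-\Phi$. We write $\Phi_i=D_i\Phi$ and $\rho=\Phi_i\cdot\Phi_i=|B|^2$.
We use the standard facts that $h<1$, that $D_i\Phi_j$ is bounded, and that
\begin{equation}
h=1-\frac n{|x|}+O(|x|^{-2}),\qquad
\nabla h=\frac{n\,x}{|x|^3}+O(|x|^{-3}),\qquad |\Phi_i|=O(|x|^{-2})
\label{asym}
\end{equation}
(see Chapter IV of \cite{jt}, and \cite{hurt}). Let $\Delta_1$ be the value of
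$\Delta_{bi}$ for the $n=1$ Prasad-Sommerfield (PS) monopole. According to
\cite{bh}, $\Delta_1\approx0.0092$. The interaction energy at order
$\beta^{-2}$ is $(n\Delta_1-\Delta_{bi})/\beta^2$.

\medskip\noindent
{\bf Theorem.} {\it Every BPS monopole of charge $n\geq2$ satisfies
\begin{equation}
\Delta_{bi}<n\,\Delta_1 .
\label{main}
\end{equation}
For each $n$, the supremum of $\Delta_{bi}$ over the moduli space is
$n\Delta_1$. It is approached only by separating the monopole into $n$ unit
charges.}
\medskip

The Bianchi identity and the BPS equation give the first two of the relations
\begin{equation}
D_i\Phi_i=0,\qquad \epsilon_{kij}D_i\Phi_j=\Phi\times\Phi_k,\qquad
D^2\Phi_j=-2\epsilon_{jkl}\Phi_k\times\Phi_l-\Phi\times(\Phi\times\Phi_j).
\label{eom}
\end{equation}
The third follows by differentiating the second and commuting derivatives.
Where $h>0$ we put $\hat\Phi=\Phi/h$ and split
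$\Phi_i=h_i\hat\Phi+Z_i$, with $h_i=\partial_ih$ and $Z_i\perp\Phi$. We define
\begin{gather*}
P=h_ih_i,\qquad Y=Z_i\cdot Z_i,\qquad L=|h_iZ_i|^2,\\
\cD=\Phi_1\cdot(\Phi_2\times\Phi_3),\qquad
\Sigma_k=\tfrac12\epsilon_{kij}\Phi\cdot(\Phi_i\times\Phi_j).
\end{gather*}
Then $\rho=P+Y$, and (\ref{eom}) implies
\begin{equation}
\nabla^2h=Y/h,\qquad \nabla\cdot\Sigma=3\cD-h^2Y,\qquad
\nabla h\cdot\Sigma=h\cD .
\label{null}
\end{equation}

\subsection{Spherically symmetric monopoles}

For the hedgehog ansatz with gauge profile $K$, the BPS equations are
$K_r=-hK$ and $r^2h_r=1-K^2$. They have the well-known solutions
\begin{equation}
h=\coth(r+r_0)-\frac1r,\qquad K=\frac r{\sinh(r+r_0)} .
\label{family}
\end{equation}
The PS monopole is $r_0=0$. The others are singular, and we use them only for
small $r_0$ and away from the origin. With $q=h_r$, $\ell=h/r$ and
$y=\ell^2K^2$, one has $P=q^2$, $Y=2y$, $L=0$, $\cD=qy$, $\Sigma=hy\,\hat x$
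and
\begin{equation}
\begin{gathered}
2\ell=1-h^2-q,\qquad
y=\ell^2-h^2q=\tfrac14\big[(1-h)^2-q\big]\big[(1+h)^2-q\big],\\
hq_r=2(y-\ell q),\qquad hy_r=2y(q-h^2-\ell).
\end{gathered}
\label{radial}
\end{equation}

On the PS monopole $h$ increases from 0 to 1, so all its profiles can be
regarded as functions of $h$. We write $p(h)$ for its value of $q$ and use a
dot for $h\,d/dh$. We define further functions of $h$ from the PS profiles by
\begin{equation}
m=1+\mu=\frac\ell p,\qquad z=\frac y{p^2}=1-\frac\mu2+\theta\mu^2,\qquad
\bt=1-\theta .
\end{equation}
Here $\mu>0$, because $h/r=\sum_{j\geq1}2/(r^2+\pi^2j^2)$ has negative
derivative. From (\ref{radial}) we find
\begin{gather}
\xi\equiv\frac{h^2}p=m^2-z=\tfrac52\mu+\bt\mu^2,\qquad
t\equiv\frac1p-3=\xi+2\mu,\nonumber\\
\nu\equiv-\frac{\dot p}p=2(m-z)=3\mu-2\theta\mu^2,\label{ode}\\
\dot\ell=-\mu\ell,\qquad \dot\mu=m(\nu-\mu),\qquad
\dot z=2z(\nu-\xi-\mu).\nonumber
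\end{gather}

\medskip\noindent
{\bf Lemma 1.} {\it For $0<h<1$ one has $|\theta|\leq1/14$ and $0<z<1$.}

\smallskip\noindent
{\it Proof.} Equations (\ref{ode}) give
\[
\dot\theta=-\tfrac12-7\theta+(1-5\theta+4\theta^2)\mu-2\theta\bt\mu^2 .
\]
The functions $\mu=2r^2/15+\dots$ and $z=1-r^2/15+\dots$ are even in $r$, so
$\theta$ is analytic in $\mu$ near the origin. The equation then forces
$\theta=-\frac1{14}+\frac{15}{98}\mu+\dots$, so $\theta$ starts inside the
interval. It cannot leave it. At $\theta=-1/14$ the right hand side is
positive, and at $\theta=1/14$ it equals $-(98-65\mu+13\mu^2)/98<0$. Finally
$z>0$ by definition, and $\dot z=-z\mu[1+2(1+\theta)\mu]<0$. $\square$
\medskip

From now on these functions are evaluated at $h=|\Phi(x)|$, whatever the
monopole. We measure the gradient of $h$ by
\[
g=|\nabla h|/p,
\]
and put $g_\pm=(1\pm h)^2/p$, $s=\xi+m$ and
\begin{equation}
w(g)=\tfrac14(g_--g)(g_+-g)=z-s(g-1)+\tfrac14(g-1)^2 .
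\label{w}
\end{equation}
Note that $g_+>3$, and that $g_->1$ because $z>0$. Each pair $(h,g)$ with $g$
near 1 is realized by one member of (\ref{family}). By (\ref{radial}), this
happens at the radius $r_g$ given by
\begin{equation}
r_g=\frac h{p\,m_g},\qquad m_g=m-\frac{g-1}2,\qquad\text{with}\qquad
K_g^2=1-\frac{\xi g}{m_g^2},\qquad y=p^2w(g).
\label{rg}
\end{equation}

\subsection{Monopoles without symmetry}

Let $\sigma_i$ and $\tau^a$ be Pauli matrices acting on the two factors of
$\mathbb C^2\otimes\mathbb C^2$, and let $S=\sigma_i\,(\Phi_i\cdot\tau)$.

\medskip\noindent
{\bf Lemma 2.} {\it At every point of every BPS monopole,}
\begin{equation}
(1-\Phi\cdot\tau)^2+S\geq0 .
\label{matrix}
\end{equation}

\noindent
{\it Proof.} Fix $\varepsilon>0$. For $v\geq1+2\sqrt\varepsilon$ put
\[
\chi=v-\Phi\cdot\tau,\qquad U=\chi^2-\varepsilon\geq3\varepsilon,\qquad
Q=U+S .
\]
Since $S^2=\rho-\epsilon_{jkl}\sigma_j(\Phi_k\times\Phi_l)\cdot\tau$,
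equations (\ref{eom}) give
\begin{equation}
D^2Q=2S^2+\tfrac14[\chi,[\chi,Q]],\qquad
\sigma_iD_iQ=-\tfrac32\chi S-\tfrac12S\chi,\qquad
\sigma_iQ\sigma_i=4U-Q .
\label{Qid}
\end{equation}
The matrix $Q$ is positive definite outside a compact set that does not depend
on $v$, and it is positive definite everywhere for large $v$. Suppose it fails
to be so for some $v$, and take the largest such $v$. Then $Q\geq0$
everywhere, and $Q\psi=0$ at some point $x_0$ for some $\psi\neq0$.

Extend $\psi$ to a field with $D_i\psi=-\frac12\sigma_i\chi\psi$ at $x_0$. At
that point
\[
\nabla^2\langle\psi,Q\psi\rangle=\langle\psi,(D^2Q)\psi\rangle
+4\,{\rm Re}\langle D_i\psi,(D_iQ)\psi\rangle
+2\langle D_i\psi,QD_i\psi\rangle .
\]
Put $\kappa=\langle\chi\psi,Q\chi\psi\rangle$. By (\ref{Qid}) and
$S\psi=-U\psi$, the three terms are
\[
2\langle\psi,U^2\psi\rangle-\tfrac12\kappa,\qquad
-4\langle\psi,\chi^2U\psi\rangle+\kappa,\qquad
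2\langle\psi,\chi^2U\psi\rangle-\tfrac12\kappa .
\]
Their sum is $-2\varepsilon\langle\psi,U\psi\rangle<0$. This is impossible,
since $\langle\psi,Q\psi\rangle$ has a minimum at $x_0$. Hence $Q>0$ for
$v=1+2\sqrt\varepsilon$, and we let $\varepsilon\to0$. $\square$
\medskip

At a point with $h>0$, rotate space and isospace so that $\nabla h$ and
$\hat\Phi$ point along the positive third axes, and put
$p^2d=\Phi_1^1\Phi_2^2-\Phi_1^2\Phi_2^1$. On the subspace
$\sigma_3=-\tau^3$, the matrix (\ref{matrix}) has diagonal entries
$p(g_\mp-g)$. Its off-diagonal entry has squared modulus
\[
(\Phi_1^1+\Phi_2^2)^2+(\Phi_1^2-\Phi_2^1)^2\geq4p^2d .
\]
Moreover $Y\geq2p^2|d|+|Z_3|^2$ and $L=P|Z_3|^2$. Thus, for some
$\delta\geq0$,
\begin{equation}
g\leq g_-,\qquad d\leq w(g),\qquad \cD=p^3gd,\qquad
Y=p^2(2|d|+\delta),\qquad L\leq p^4g^2\delta .
\label{constraint}
\end{equation}
The first inequality says that $|\nabla h|\leq(1-h)^2$. The family
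(\ref{family}) has $d=w(g)$ and $\delta=0$, so it saturates the second.

\section{The interaction energy}

We construct a current $J$ with $\nabla\cdot J\geq\rho^2$ for all BPS
monopoles, with equality for the PS monopole, and whose flux at infinity is
proportional to $n$.

\subsection{Construction of the current}

A prime on a function of $h$ denotes $d/dh$. From the PS profiles we form
\begin{equation}
k=\frac{15}{11}\ell^2,\qquad R=\frac{h^2}k=\frac{11}{15}r^2,\qquad
\phi_1=\frac{3k\nu}h,\qquad \phi_2=\frac{2kt}h,\qquad
\gamma_{1,2}=\phi_{1,2}-k',
\end{equation}
where $k'=-2k\mu/h$. With two functions $u(h)$ and $a(h)$ still to be fixed,
let
\begin{equation}
J=\frac k2\nabla\rho+\frac12(\gamma_1P+\gamma_2Y)\nabla h+u\nabla h
+\frac{u-a}{h^3}\,\Sigma .
\label{J}
\end{equation}

Let $T_{ij}$ be the symmetric part of $D_i\Phi_j$. It is trace-free, and
(\ref{eom}) gives
\begin{equation}
\begin{aligned}
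\tfrac12\nabla^2\rho&=|T|^2+\tfrac32h^2Y-12\cD,\\
\tfrac12\nabla h\cdot\nabla P&=h_ih_j\,\hat\Phi\cdot T_{ij}+L/h,\\
\tfrac12\nabla h\cdot\nabla Y&=h_i\,Z_j\cdot T_{ij}-h\cD-L/h .
\end{aligned}
\label{bochner}
\end{equation}
Let $\Theta_{ij}$ be the symmetric trace-free part of
$(\phi_1h_ih_j\hat\Phi+\phi_2h_iZ_j)/2k$, so that
\[
4k^2|\Theta|^2=\tfrac23\phi_1^2P^2+\phi_2^2\big(\tfrac12PY+\tfrac16L\big).
\]
On a hedgehog, $T_{ij}$ is the symmetric trace-free part of
$\frac32q_r\hat x_i\hat x_j\hat\Phi+(y_r/y+h)\hat x_iZ_j$. On the PS monopole
$hq_r=-\nu p^2$ and $h(y_r/y+h)=-tp$, and therefore $T+\Theta=0$.

We take the divergence of (\ref{J}), use (\ref{null}) and (\ref{bochner}), and
complete the square in $T$. The result is
\begin{equation}
\nabla\cdot J-\rho^2=k|T+\Theta|^2+\cF/R,
\label{div}
\end{equation}
\begin{align}
\cF={}&b_1p^2P+b_2p^2Y+b_3p\cD-c_1P^2-c_2PY-c_3L\nonumber\\
&+c_4\big(Y^2-8zp\cD+4z^2p^2P\big),
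\label{F}
\end{align}
where
\begin{equation}
\begin{gathered}
\frac{c_1}R=1-\frac{\gamma_1'}2+\frac{\phi_1^2}{6k},\qquad
\frac{c_2}R=2-\frac{\gamma_2'}2-\frac{\gamma_1}{2h}+\frac{\phi_2^2}{8k},\\
\frac{c_3}R=\frac{\phi_2-\phi_1}h+\frac{\phi_2^2}{24k},\qquad
\frac{c_4}R=\frac{\gamma_2}{2h}-1,\qquad
b_2=\frac{Ra}{hp^2}+\frac32\xi^2 .
\end{gathered}
\label{coef}
\end{equation}
The functions $b_1(h)$ and $b_3(h)$ collect the remaining multiples of $P$ and
$\cD$. They are determined in (\ref{b13}) below. By (\ref{constraint}), the
bracket multiplying $c_4$ is at least $4p^4(d-zg)^2$, with equality when
$\delta=0$.

To fix $u$ and $a$ we evaluate $J$ on the family (\ref{family}). Let
$\cI(h,g)=\int_{r_g}^\infty\rho^2r^2dr$, taken along the member through
$(h,g)$, and let $\cN=r_g^2\,\hat x\cdot J+\cI$. From (\ref{radial}) and
(\ref{rg}),
\begin{gather}
\cN(h,g)=\frac{kp^3}h\,r_g^2\,j(g)+u-aK_g^2+\cI(h,g),\label{N}\\
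j(g)=2w(g)(2g-\xi-m_g)-2m_gg^2+\big(\tfrac32\nu+\mu\big)g^3
+2(t+\mu)g\,w(g).\label{j}
\end{gather}
At $g=1$ we have $\partial_gK_g^2=-\xi(m+1)/m^3\neq0$. We may therefore define
$u$ and $a$ by the two linear conditions
\begin{equation}
\cN(h,1)=8\Delta_1,\qquad \partial_g\cN(h,1)=0 .
\label{def}
\end{equation}

As a smooth function of $(r,r_0)$, $\cN$ is then constant up to $O(r_0^2)$.
Hence $\partial_r\cN=r^2(\nabla\cdot J-\rho^2)$ is $O(r_0^2)$. The square in
(\ref{div}) and the $c_4$ term in (\ref{F}) are also $O(r_0^2)$. On the
family, the rest of $\cF$ is $p^4f(g,w(g))$, where
\begin{equation}
f(g,d)=b_1g^2-c_1g^4+(2b_2+b_3g-2c_2g^2)\,d .
\end{equation}
So $f(g,w(g))$ has a double zero at $g=1$. By (\ref{w}) this means
\begin{equation}
b_1=c_1+z\Lambda,\qquad b_3=2c_2-2b_2-\Lambda,\qquad
\Lambda=\frac{2c_1+2z(b_2+c_2)}{s+z}.
\label{b13}
\end{equation}

The following inequalities involve only the PS profiles. They are derived from
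Lemma 1 in the Appendix.

\medskip\noindent
{\bf Lemma 3.} {\it For $0<h<1$ the coefficients $c_1,\dots,c_4$ are positive,
and}
\begin{equation}
b_2>(c_2+c_3)\,g_-^2,\qquad b_1>c_1\,g_-^2 .
\end{equation}

\subsection{Proof of the theorem}

We first show that $\cF\geq0$. By Lemma 3 and (\ref{b13}), $b_3<0$. The
constraints (\ref{constraint}) give
\begin{align*}
\cF/p^4&\geq b_1g^2-c_1g^4+2(b_2-c_2g^2)|d|+b_3gd
+\big[b_2-(c_2+c_3)g^2\big]\delta\\
&\geq f\big(g,\max(d,0)\big).
\end{align*}
Since $f$ is affine in $d$, it suffices to consider $d=0$ and $d=w(g)$ for
$0\leq g\leq g_-$. In the first case $f=g^2(b_1-c_1g^2)$, which is positive
for $g>0$. In the second case
\[
f(g,w(g))=(g-1)^2H(g),
\]
where $H$ is quadratic with leading coefficient $-c_1-c_2/2<0$. We have
$H(0)=2b_2w(0)>0$, and $H(g_-)>0$ because $w(g_-)=0$. Being concave, $H$ is
positive on $[0,g_-]$. Therefore
\begin{equation}
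\nabla\cdot J\geq\rho^2,\qquad\text{with strict inequality wherever }0<g<1 .
\label{ineq}
\end{equation}

Next, $J$ is smooth at the zeros of $\Phi$. The function $a$ is given
explicitly in (\ref{a}), and the first condition in (\ref{def}) reads
\begin{equation}
u=aK^2-\frac{kp^3r^2}h\,j(1)+\int_0^r\rho^2r^2dr,\qquad
j(1)=1+2\mu+z(4\mu-1),
\label{u}
\end{equation}
with PS profiles on the right. By parity in $r$, the functions $k$,
$\gamma_{1,2}/h$, $a/h$ and $u/h$ are analytic in $h^2$ near $h=0$. Since
$3\nu-2t=O(\mu^2)$ and $j(1)=O(\mu)$, both $\gamma_1-\gamma_2$ and $u-a$ are
$O(h^3)$. Thus (\ref{J}) is a smooth function of the smooth fields $h^2$,
$\nabla h^2$, $\rho$, $\nabla\rho$ and $\Sigma$. The zero set of $\Phi$ has
empty interior by analyticity, so $\nabla\cdot J\geq\rho^2$ holds everywhere.

For $h\to1$ we have $k,p=O(r^{-2})$ and $\mu=O(r)$, while $z$ decays
exponentially. Hence $\gamma_{1,2}$ stay bounded, and (\ref{a}) and (\ref{u})
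give $a\to0$ and $u\to8\Delta_1$. By (\ref{asym}), only the term $u\nabla h$
contributes to the flux at infinity. Integrating (\ref{ineq}), we obtain
\[
32\pi\Delta_{bi}=\int d^3x\,\rho^2\leq4\pi n\cdot8\Delta_1 .
\]
Since $p(h)/(1-h)^2\to1$, equation (\ref{asym}) also shows that $g\to1/n$ at
infinity. For $n\geq2$ the inequality is therefore strict, which proves
(\ref{main}).

For the remaining statements we use Proposition 3.8 of \cite{ah}. Every
sequence of charge $n$ monopoles has a subsequence that, seen from finitely
many mutually receding centres, converges on compact sets to monopoles of
charges $n_j$ with $\sum n_j=n$. These limits carry all of $\int\rho$.
Furthermore $\rho=\frac14{\rm tr}\,S^2$ is uniformly bounded, because $S$ is
traceless and $S\geq-4$ by (\ref{matrix}). Hence $\Delta_{bi}$ converges to
the sum of its values on the limits. By (\ref{main}), this sum equals
$n\Delta_1$ exactly when all $n_j=1$. Such sequences exist by the gluing
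construction of \cite{jt}. $\square$

\subsection{Finite Born-Infeld coupling}

The theorem also gives information on the unexpanded mass. For $X\geq0$,
\[
\tfrac12X-\tfrac18X^2\leq\sqrt{1+X}-1\leq
\tfrac12X-\tfrac18X^2+\tfrac1{16}X^3 .
\]
Let $M_1(\beta)$ be the infimum of $M_{bi}$ in charge one. We apply the upper
bound to the PS monopole, on which $\rho=p^2(1+2z)\leq1/3$. We apply the lower
bound, together with the Bogomolny bound $M_0\geq n$, to any configuration of
charge $n$ with finite $M_0$. This gives
\begin{equation}
M_{bi}-nM_1(\beta)\geq\frac{n\Delta_1-\Delta_{bi}}{\beta^2}
-\frac{n\Delta_1}{6\beta^4}.
\end{equation}
Consider now any branch of BI solutions of charge $n\geq2$ for which $|B|$
converges in $L^4$ to that of a BPS monopole as $\beta\to\infty$. By
(\ref{main}), its mass exceeds $nM_1(\beta)$ for all large $\beta$.

\section{Conclusions}

We have proved that in the ordinary trace model the $\beta^{-2}$ interaction
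energy of like-charged monopoles is strictly positive, for all charges and
without any assumption of symmetry. This establishes the sign found
numerically in \cite{bh} for axial solutions and extends it to the whole
moduli space. No multimonopole, whatever its shape, is deformed into a bound
state by a weak BI term. Along the way we obtained the inequality
(\ref{matrix}), which holds for all BPS monopoles and does not involve the
charge.

Our result compares masses. It does not assert that the interaction energy
decreases monotonically with separation, and it does not address strong BI
deformations. The symmetrized trace leads to a different quartic invariant,
for which we have not proved the analogue of (\ref{main}). There the numerical
values of \cite{bh} remain the available evidence.

\section{Appendix}
\begin{center}{\bf Proof of Lemma 3}\end{center}

All quantities below refer to the PS monopole, and Lemma 1 is used throughout.

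\medskip\noindent
{\it The coefficients $c_i$.} We write
$r^2=\xi(3+t)/m^2=\frac{15}2\mu+\omega\mu^2$. Then
\[
m^2\omega=-\big(\tfrac34+3\theta\big)-\big(\tfrac12+7\theta\big)\mu
+\bt^2\mu^2,\qquad\text{so}\qquad -1\leq\omega\leq\min(\bt^2,\,0.3\mu).
\]
For any function $X(h)$ we have $R\,(kX/h)'=\cL X$, where
$\cL X=\dot X-(1+2\mu)X$. Hence (\ref{coef}) becomes
\begin{gather*}
c_1=R+\tfrac32\nu^2-\tfrac12\cL(3\nu+2\mu),\qquad
c_2=2R+\tfrac12t^2-\tfrac32\nu-\mu-\cL(t+\mu),\\
c_3=2t-3\nu+\tfrac16t^2,\qquad c_4=t+\mu-R .
\end{gather*}
From (\ref{ode}),
\begin{align*}
\cL(3\nu+2\mu)&=11\mu+(3+2\theta)\mu^2-(6+4\theta)\mu^3
+12\theta(1+\theta)\mu^4,\\
\cL(t+\mu)&=\tfrac{11}2\mu+\big(\tfrac72-7\theta\big)\mu^2+(1-12\theta)\mu^3
-2\theta\bt\mu^4 .
\end{align*}
The factor $15/11$ in $k$ was chosen so that the terms linear in $\mu$ cancel.
We are left with
\begin{align*}
c_1/\mu^2&=\tfrac{11}{15}\omega+12-\theta+(3-16\theta)\mu-6\theta\mu^2,\\
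c_2/\mu^2&=\tfrac{22}{15}\omega+\tfrac{53}8+10\theta
+\tfrac12(7+15\theta)\mu+\tfrac12\bt(1+3\theta)\mu^2,\\
c_3/\mu^2&=2+4\theta+\tfrac16\big(\tfrac92+\bt\mu\big)^2,\\
c_4/\mu^2&=\bt-\tfrac{11}{15}\omega .
\end{align*}
All four are positive. For $c_1$ one uses $\theta\mu<1/2$, which is the
statement $z<1$. We also record
\begin{align}
(c_2+c_3)/\mu^2&=\tfrac{22}{15}\omega+12+14\theta+(5+6\theta)\mu
+\tfrac23\bt(1+2\theta)\mu^2,\label{c23}\\
\big[\tfrac32(c_2+c_3)-c_1\big]/\mu^2&=\tfrac{22}{15}\omega+6+22\theta
+\big(\tfrac92+25\theta\big)\mu+(1+7\theta-2\theta^2)\mu^2>0 .
\label{c123}
\end{align}

\medskip\noindent
{\it The function $a$.} At $r_0=0$ and fixed $h$, the family (\ref{family})
has
\[
\frac{\partial g}{\partial r_0}=\frac{2hK^2}{r^4p^2},\qquad
\frac{\partial K^2}{\partial r_0}=-\frac{2K^2(m+1)}r .
\]
Write $\cI=\int_h^1\rho^2r_g^2\,(pg)^{-1}dh$ with $\rho=p^2(g^2+2w(g))$. The
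logarithmic $g$-derivative of the integrand at $g=1$ is $-V/(1+2z)$, where
\[
V=4(\xi+\mu)+(1+2z)\mu/m .
\]
The second condition in (\ref{def}) therefore gives
\begin{equation}
a=a_0-\frac{kp^2}h\,\frac{j(1)+m\,\partial_gj(1)}{m+1},\qquad
a_0=\frac r{K^2(m+1)}\int_r^\infty\frac{h\rho K^2}{r^2}\,V\,dr .
\label{a}
\end{equation}

We claim that $a_0\geq\frac8{11}h\rho$. Let $W=h\rho K^2(m+1)/r$, which
vanishes at infinity. The integrand in (\ref{a}) is $WV/[r(m+1)]$, and
$dW/dr=\dot W/(mr)$. So it is enough to show that
$\frac{11}8mV+(m+1)\dot W/W\geq0$. Now
\[
\frac{\dot W}W=-2\xi-\mu-\frac{2\nu+4z(\xi+\mu)}{1+2z}
+\frac{m(\nu-\mu)}{m+1}.
\]
Since $\nu\leq\xi+\mu$ and $z<1$, the first fraction on the right is at most
$\frac23\nu+\frac43(\xi+\mu)$. Inserting this gives
\[
\frac{11}8mV+(m+1)\frac{\dot W}W\geq
\frac\mu{24}\big[1+(145+44\theta)\mu+(52-2\theta)\mu^2\big]>0,
\]
which proves the claim.

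\medskip\noindent
{\it A lower bound for $b_2$.} By (\ref{coef}), (\ref{a}) and the claim,
\[
b_2\geq\frac8{15}r^2(1+2z)+\frac32\xi^2-\frac{j(1)+m\,\partial_gj(1)}{m+1}.
\]
From (\ref{j}),
\begin{align*}
j(1)&=\tfrac{13}2\mu-(2+\theta)\mu^2+4\theta\mu^3,\\
\partial_gj(1)&=10\mu-\big(\tfrac{39}2+4\theta\big)\mu^2+(16\theta-5)\mu^3
+2\theta\bt\mu^4,
\end{align*}
and hence
\begin{align*}
-\frac{j(1)+m\,\partial_gj(1)}{\mu(m+1)}={}&-\tfrac{33}4
+\big(\tfrac{79}8+\tfrac52\theta\big)\mu+(5-14\theta)\mu^2-2\theta\mu^3\\
&+\frac{\mu^2}{2+\mu}\Big[\tfrac{37}8+\tfrac{19}2\theta
+2\theta^2\mu(1+\mu)\Big].
\end{align*}
The last term is positive. Dropping it, we get
\[
\frac{b_2}\mu\geq\tfrac8{15}(1+2z)\omega\mu+\tfrac{15}4
+\big(\tfrac{61}4+\tfrac52\theta\big)\mu+\tfrac12(25-27\theta)\mu^2
+\big(\tfrac32\bt^2-2\theta\big)\mu^3 .
\]
Put $G=\frac97+\frac1{4\mu}$. With (\ref{c23}) it follows that
\begin{align*}
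\frac{b_2-G(c_2+c_3)}\mu\geq{}&\big(\tfrac34-\tfrac72\theta\big)
-\big(\tfrac{10}7+17\theta\big)\mu
+\Big[\tfrac1{14}(85-297\theta)-\tfrac16\bt(1+2\theta)\Big]\mu^2\\
&+\Big[\tfrac32\bt^2-2\theta-\tfrac67\bt(1+2\theta)\Big]\mu^3
-\omega\Big[\tfrac{11}{30}+\big(\tfrac{66}{35}
-\tfrac8{15}(1+2z)\big)\mu\Big].
\end{align*}
The coefficients of the first four terms are smallest at $\theta=1/14$, where
they are at least $0.5$, $-2.65$, $4.37$ and $0$. The last bracket lies
between $0$ and $\frac{11}{30}+\frac{142}{105}\mu$. Since $\omega\leq0.3\mu$,
the last term is at least $-0.11\mu-0.41\mu^2$. The total is thus at least
$0.5-2.76\mu+3.96\mu^2$, which has negative discriminant. We conclude that
\begin{equation}
b_2>G\,(c_2+c_3).
\label{b2}
\end{equation}

\medskip\noindent
{\it The first inequality.} It remains to check that $g_-^2\leq G$. Put
$\epsilon=g_--1$ and $\eta=2/(g_+-1)\in(0,1)$. From (\ref{w}),
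\begin{equation}
\epsilon=2\eta z<2,\qquad s=\frac\epsilon4+\frac1{2\eta}.
\label{eta}
\end{equation}
If $\epsilon\leq1/13$, then $g_-^2<9/7$. Otherwise $\bt\epsilon\geq\theta$,
and $w(g_-)=0$ gives
\[
\big(1-\tfrac12\epsilon\big)^2=\tfrac12(7\epsilon+1)\mu
+(\bt\epsilon-\theta)\mu^2\geq\tfrac12(7\epsilon+1)\mu .
\]
Using $(2-\epsilon)(1+\epsilon)\leq9/4$, we obtain
\[
2(2-\epsilon)^2(G-g_-^2)\geq\tfrac{18}7(2-\epsilon)^2+7\epsilon+1-\tfrac{81}8
=\tfrac1{56}\big(144\epsilon^2-184\epsilon+65\big)>0 .
\]

\medskip\noindent
{\it The second inequality.} By (\ref{eta}) and $\eta(1-\eta)^2\leq4/27$,
\[
\frac72\mu\leq s-1\leq\frac{(1-\eta)^2}{2\eta}\leq\frac2{27\eta^2}.
\]
Hence $G\geq\frac97+11\eta^2>\frac92\eta+6\eta^2$. Together with (\ref{c123})
and (\ref{b2}) this gives $b_2>(3\eta+4\eta^2)c_1$. Finally, (\ref{b13}) and
(\ref{eta}) yield
\begin{align*}
\frac{s+z}{2z}\,(b_1-c_1g_-^2)
&=c_1+z(b_2+c_2)-c_1(1+\eta z)(1+2\eta z+\eta^2z)\\
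&\geq z\big[b_2+c_2-(3\eta+4\eta^2)c_1\big]>0 .\qquad\square
\end{align*}

\begin{thebibliography}{99}
\bibitem{bi} M. Born and L. Infeld, Proc. R. Soc. London A {\bf 144}, 425
(1934).
\bibitem{tse} A. A. Tseytlin, Nucl. Phys. B {\bf 501}, 41 (1997).
\bibitem{thooft} G. 't Hooft, Nucl. Phys. B {\bf 79}, 276 (1974);
A. M. Polyakov, JETP Lett. {\bf 20}, 194 (1974).
\bibitem{gpss} N. Grandi, E. F. Moreno and F. A. Schaposnik, Phys. Rev. D
{\bf 59}, 125014 (1999); N. Grandi, R. L. Pakman, F. A. Schaposnik and
G. A. Silva, Phys. Rev. D {\bf 60}, 125002 (1999).
\bibitem{dg} V. V. Dyadichev and D. V. Gal'tsov, {\it Monopoles in NBI-Higgs
theory and Born-Infeld collapse}, hep-th/0202177.
\bibitem{bps} M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. {\bf 35},
760 (1975); E. B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{jt} A. Jaffe and C. H. Taubes, {\it Vortices and Monopoles}
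(Birkh\"auser, 1980).
\bibitem{ah} M. F. Atiyah and N. J. Hitchin, {\it The Geometry and Dynamics of
Magnetic Monopoles} (Princeton University Press, 1988).
\bibitem{kkt} B. Kleihaus, J. Kunz and D. H. Tchrakian, {\it Interaction
energy of 't Hooft-Polyakov monopoles}, hep-th/9804192.
\bibitem{hkk} B. Hartmann, B. Kleihaus and J. Kunz, Phys. Rev. Lett. {\bf 86},
1422 (2001); hep-th/0108129.
\bibitem{nrt} F. Navarro-L\'erida, E. Radu and D. H. Tchrakian,
{\it Attractive and repulsive Yang-Mills--Higgs magnetic monopoles on
$\mathbb R^3$}, arXiv:2605.19581.
\bibitem{ns} A. Nakamula and K. Shiraishi, {\it Born-Infeld monopoles and
instantons}, arXiv:1309.0282; A. Hashimoto, {\it The shape of branes pulled by
strings}, hep-th/9711097.
\bibitem{bh} Y. Brihaye and B. Hartmann, {\it Remarks on the interaction
between Born-Infeld solitons}, hep-th/0203106.
\bibitem{bm} Y. Brihaye and B. Mercier, {\it Classical solutions in the
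Einstein-Born-Infeld-Abelian-Higgs model}, hep-th/0102002.
\bibitem{taubes} C. H. Taubes, {\it Magnetic bag like solutions to the SU(2)
monopole equations on $\mathbb R^3$}, arXiv:1302.5314.
\bibitem{modica} L. Modica, Commun. Pure Appl. Math. {\bf 38}, 679 (1985).
\bibitem{colding} T. H. Colding, Acta Math. {\bf 209}, 229 (2012).
\bibitem{hamilton} R. S. Hamilton, J. Diff. Geom. {\bf 37}, 225 (1993).
\bibitem{hurt} J. Hurtubise, Commun. Math. Phys. {\bf 97}, 381 (1985);
see also D. Fadel, {\it Asymptotics of finite energy monopoles on AC
3-manifolds}, arXiv:2112.00063.
\end{thebibliography}

\end{document}
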